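\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\osc}{\operatorname{osc}}

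\begin{document}

\title{A Weyl Law for Barcodes of Integrable Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D40, 37J35, 37B40, 03C64}
\keywords{Floer homology, barcodes, toric domains, completely integrable
systems}

\begin{abstract}
We find the leading term of the barcode growth for toric-integrable
Hamiltonian systems. For every smooth toric domain in $\R^{2n}$, the number
of symplectic homology bars longer than $\eps$ and beginning below $s$ is
$c(\eps)s^n+o(s^n)$, where $c(\eps)$ is an explicit curvature integral. An
analogous formula holds for every smooth function of the moment map on a
closed, weakly monotone toric manifold. Neither convexity nor analyticity is
assumed. We also prove an upper bound of degree $n$, uniform in $\eps$, for
real analytic completely integrable systems with arbitrary singularities. For
Reeb flows this degree is attained as soon as the system twists somewhere.
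\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how fast the Floer or symplectic homology barcode
of a toric-integrable Hamiltonian system grows. The answer has the form of a
Weyl law. An $n$-dimensional periodic torus typically accounts for $2^{n-1}$
bars. To leading order, their length is the affine distance from the torus to
the boundary of the moment image. Counting the tori then gives the asymptotics
of the number of bars longer than any fixed $\eps>0$.

The study of barcode growth in symplectic dynamics began with the work of
\c Cineli, Ginzburg and G\"urel, \cite{CGG}, who related the exponential
growth rate to topological entropy; see \cite{CGGM,FLS} for Reeb flows. The
integrable case was taken up by Barut and Ginzburg, \cite{BG}. They proved an
upper bound of degree $n$, half of the dimension, for toric systems that are
convex, concave or real analytic. They expected subexponential growth for all
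smooth toric systems and degree exactly $n$ for strictly convex or concave
ones, and they asked whether in the latter case the shortest bar stays away
from zero. The question of sharpness is still listed as open in the survey
\cite{Survey}. Our formula confirms both expectations, with polynomial growth
in place of subexponential, and answers the last question in the negative.

It is also conjectured in \cite{BG} that the growth is subexponential for real
analytic integrable systems that are not toric. With merely smooth integrals
this fails, by the example of Bolsinov and Taimanov, \cite{BT}. The analytic
entropy conjecture, that analytic integrability forces zero topological
entropy, has recently been proved by Chen and Jiang, \cite{CJ}, and by Liu,
Liu and Zhang, \cite{LLZ}. Zero entropy gives subexponential barcode growth by
\cite{CGG,FLS}, and we make no claim to that statement. What we prove is that
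the polynomial bound of \cite{BG} itself, with constants independent of
$\eps$, holds in this generality. Tame geometry was brought to integrable
systems by Taimanov; see \cite{Ta}. The integration theorem of \cite{CLR,ClM}
on which we rely is also cited in \cite{CJ}, and our Proposition
\ref{prop:graph} may overlap with that work.

The shape of the differential behind the Weyl law is familiar. Koszul-type
complexes for toric domains appear in the work of Siegel, \cite{Si}, in Irie's
conjectural model, \cite{Ir}, and in the chain model of Li and Zhang for the
Chiu--Tamarkin complex, \cite{LZ}. The affine distances are the areas of the
discs of Cho and Oh, \cite{CO}. We use none of these computations. The main
new tool is an estimate showing that a Floer cylinder of bounded energy barely
changes the action variables when the twist is large. It is obtained by
integrating an auxiliary closed two-form over the cylinder, somewhat in the
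spirit of Fukaya's trick, \cite{Fu}. We borrow linear perturbations from
\cite{BG}, averaging and energy-isolated orbits from \cite{CGG}, and the bound
on bar lengths by displacement energy from \cite{Us}.

The results are stated and discussed in Section \ref{sec:results}. The
analytic upper bound on closed manifolds needs almost no Floer theory and is
proved first, in Section \ref{sec:analytic}. Section \ref{sec:prelim} collects
the facts about barcodes used later. Section \ref{sec:local} is the core of
the paper: there we find the leading part of the Floer differential near a
periodic torus. The remaining theorems are proved in Section \ref{sec:proofs}.

\section{Main results}
\label{sec:results}

\subsection{Toric domains}
Let $n\geq 2$ and let $\mu(z)=\pi(|z_1|^2,\ldots,|z_n|^2)$ be the moment map
on $\C^n$. Take a function $F$ on $\R^n_{\geq0}$ which is homogeneous of
degree one, and is positive and smooth (up to the boundary) away from the
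origin. Set $\Omega=\{F\leq1\}$ and $\p\Omega=\{F=1\}$. The domains
$W_\Omega=\mu^{-1}(\Omega)$ are the \emph{smooth toric domains} of \cite{BG}.

Let $\mathbf n$, $\kappa$ and $dS$ be the outer unit normal, the
Gauss--Kronecker curvature and the area element of $\p\Omega$. Define a finite
measure on $\p\Omega$ by
$$
d\nu_\Omega=\frac{|\kappa(x)|}{n\,\langle x,\mathbf n(x)\rangle^{n}}\,dS .
$$
Since $\nabla F=\mathbf n/\langle x,\mathbf n\rangle$ on $\p\Omega$, the
number $\nu_\Omega(Z)$ is the volume, counted with multiplicity, of the cone
$\{t\nabla F(x)\mid 0<t<1,\ x\in Z\}$.

\subsection{Barcode growth for toric domains}
Fix any ground field $\F$. For a Liouville domain $W$, let $\fb_\eps(W,s)$ be
the number of bars in the filtered symplectic homology of $W$ that are longer
than $\eps$ and begin below $s$. The \emph{slow barcode entropy} is
$\lim_{\eps\to0}\limsup_{s\to\infty}\log^+\fb_\eps(W,s)/\log s$.

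\begin{Theorem}
\label{thm:domain}
For every smooth toric domain and every $\eps>0$,
$$
\lim_{s\to\infty}\frac{\fb_\eps(W_\Omega,s)}{s^n}
=2^{n-1}\,\nu_\Omega\big(\{x\in\p\Omega\mid \min\nolimits_i x_i>\eps\}\big).
$$
\end{Theorem}

\begin{Corollary}
\label{cor:domain}
Let $W_\Omega$ be a smooth toric domain.
\begin{itemize}
\item[(i)] For any $C_n>2^{n-1}\nu_\Omega(\p\Omega)$ and $\eps>0$ there is
$C_0(\eps)$ such that $\fb_\eps(W_\Omega,s)\leq C_ns^n+C_0(\eps)$ for all
$s\geq0$.
\item[(ii)] If $\kappa\not\equiv0$, the slow barcode entropy equals $n$.
\item[(iii)] If $\p\Omega$ is strictly convex or concave, then for every small
$\eps>0$ the number of bars with length in $(\eps/2,\eps]$ beginning below $s$
is asymptotic to a positive multiple of $s^n$.
\end{itemize}
\end{Corollary}

For (iii), note that the Gauss map is then injective, so $\nu_\Omega$ is
positive on every non-empty open set. In particular, (ii) applies to such
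domains, and they have arbitrarily short bars.

\subsection{Barcode growth for toric symplectic manifolds}
Let $X^{2n}$ be a closed toric manifold, assumed weakly monotone as in
\cite{BG}. Write its moment polytope as
\begin{equation}
\label{eq:P}
P=\mu(X)=\{x\mid \ell_j(x):=\langle v_j,x\rangle+c_j\geq0
\text{ for all } j\},
\end{equation}
where $v_j\in\Z^n$ are the primitive inward normals to the facets and
$\T^n=\R^n/\Z^n$. Set $\ell=\min_j\ell_j$. For a Hamiltonian diffeomorphism
$\varphi$, let $\fb_\eps(\varphi)$ be the number of bars longer than $\eps$ in
its Floer barcode; see \cite{CGG,UZ}.

\begin{Theorem}
\label{thm:closed}
Let $h\colon P\to\R$ be any smooth function and $H=h\circ\mu$. For every
$\eps>0$,
$$
\lim_{k\to\infty}\frac{\fb_\eps(\varphi_H^k)}{k^n}
=2^{n-1}\int_{\{\ell>\eps\}}|\det D^2h|\,dx .
$$
\end{Theorem}

For instance, for $h(x)=x^2/2$ on the sphere of area one the limit is
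$\max\{1-2\eps,0\}$. The analogue of Corollary \ref{cor:domain} holds here as
well. Thus, when $h$ is strictly convex, the length of the shortest bar of
$\varphi_H^k$ tends to zero.

\begin{Remark}
For smooth $h$, the constant term in the upper bound must be allowed to depend
on $\eps$. Take a $C^2$-small $h$ on the sphere with infinitely many strict
local minima. The Floer barcode of $\varphi_H$ is then the sublevel barcode of
$H$, which has infinitely many bars.
\end{Remark}

\subsection{Real analytic integrable systems}
We now drop the torus action. Nothing is assumed about the singularities of
the integrals.

\begin{Theorem}
\label{thm:an-closed}
Let $(X^{2n},\omega)$ be a closed, weakly monotone, real analytic symplectic
manifold. Let $H=f_1,\ldots,f_n$ be real analytic functions in involution,
independent on a dense set. Then there is a constant $C$ such that
$\fb_\eps(\varphi_H^k)\leq Ck^n$ for all $k\in\N$ and all $\eps>0$.
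\end{Theorem}

Next, let $W^{2n}$, $n\geq2$, be a Liouville domain with contact boundary
$(M,\alpha)$. Call the Reeb flow \emph{analytically integrable} if, for some
real analytic structure on $M$, the form $\alpha$ is analytic and the flow has
analytic integrals $f_1,\ldots,f_{n-1}$ that are independent on a dense set
and in involution. The last condition means that $d\alpha(Y_i,Y_j)=0$, where
$Y_i\in\ker\alpha$ is defined by $\iota_{Y_i}d\alpha=-df_i$.

We say that the flow \emph{twists somewhere} if some open subset of the
symplectization $(M\times(0,\infty),d(r\alpha))$ has action-angle coordinates
$(x,\theta)\in U\times\T^n$ in which $r^2$ is a function of $x$ with
non-degenerate Hessian.

\begin{Theorem}
\label{thm:an-Reeb}
Let $W^{2n}$ be a Liouville domain.
\begin{itemize}
\item[(i)] If the Reeb flow is analytically integrable, then
$\fb_\eps(W,s)\leq C_ns^n+C_0$ for all $s\geq0$, with constants independent of
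$\eps$.
\item[(ii)] If the Reeb flow, not necessarily integrable, twists somewhere,
then $\liminf_{s\to\infty}\fb_\eps(W,s)/s^n>0$ for all small $\eps>0$.
\end{itemize}
When both conditions hold, the slow barcode entropy equals $n$.
\end{Theorem}

\subsection{Discussion: open questions}
Three questions are left open. First, when $\kappa\equiv0$ or
$\det D^2h\equiv0$, our formulas only say that the growth is slower than
degree $n$. It is natural to guess that the slow entropy is the maximal rank
of $D^2h$ on a closed manifold, and one plus the maximal rank of the second
fundamental form for a domain. Second, we do not treat the non-smooth convex
and concave domains for which \cite{BG} also gives an upper bound. Third, we
do not know whether $\fb_\eps(W,s)/s^n$ converges in the setting of Theorem
\ref{thm:an-Reeb}(i).

\section{Proof of Theorem \ref{thm:an-closed}}
\label{sec:analytic}

The only Floer-theoretic fact needed here is that $\fb_\eps(\varphi)$ is at
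most the number of fixed points of any sufficiently small non-degenerate
perturbation of $\varphi$.

We embed closed analytic manifolds analytically into Euclidean space.
\emph{Subanalytic} means globally subanalytic, and \emph{definable} means
definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal by
\cite{DM}. We use three results.
\begin{itemize}
\item[(O1)] A definable subset of $\Z^n$ is finite. The finite members of a
definable family of sets have uniformly bounded cardinality;
\cite[Chap.\ 3]{vdD}.
\item[(O2)] The target of a continuous subanalytic map has a finite
subanalytic partition over each piece of which the map is subanalytically a
trivial bundle. Compact subanalytic sets have subanalytic triangulations;
\cite[Chaps.\ 8, 9]{vdD}.
\item[(O3)] If $a(x,\tau)$ is subanalytic and is integrable in $\tau$ for each
$x$, then $\int a(x,\tau)\,d\tau$ is a polynomial in subanalytic functions of
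$x$ and their logarithms. In particular, it is definable; \cite{CLR} and
\cite[Thm.\ 1.3]{ClM}.
\end{itemize}

\begin{Proposition}
\label{prop:graph}
Let $M^{n+d}$ be a closed analytic manifold, $f\colon M\to\R^d$ an analytic
map, and $X_1,\ldots,X_n$ commuting analytic vector fields preserving $f$.
Assume that $df$ is onto on a dense set and that the $X_i$ are independent
wherever $df$ is onto. Let $\varphi^t$ be the flow of $X_1$ and $M_0$ the
union of the regular fibers of $f$. Then $M_0$ has full measure. Moreover,
there are a constant $C$ and a definable family of subsets of
$\R\times M\times M$ such that, for each $s\geq1$, the set
$$
\CG_s=\{(t,x,\varphi^t(x))\mid 0\leq t\leq s,\ x\in M_0\}
$$
is the union of at most $Cs^n$ members of the family.
\end{Proposition}

\begin{proof}
The critical set of $f$ is analytic and nowhere dense, hence null. Off this
set $f$ is a submersion, and the critical values form a null set. So $M_0$ has
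full measure.

By (O2), $M_0$ is a finite union of sets $M'$, each subanalytically
homeomorphic to a product $B\times Y$, where $f$ becomes the projection to $B$
and $Y$ is a connected finite simplicial complex. It suffices to treat one
$M'$. Each slice $\{b\}\times Y$ is a torus and an orbit of the $\R^n$-action
generated by the $X_i$.

Fix a vertex $y_0\in Y$. Join $y_0$ to every $y\in Y$ by a fixed edge path to
a vertex of the simplex carrying $y$, followed by a straight segment. This
gives a subanalytic family of paths $c_x$ in the slices, from $(f(x),y_0)$ to
$x\in M'$. Each path is piecewise $C^1$ and has finite length. Write
$\dot c_x(\tau)=\sum a_i(x,\tau)X_i$. The functions $a_i$ are subanalytic, and
they are integrable in $\tau$ because the $X_i$ frame the compact slice. By
(O3), the map $A(x)=\int a(x,\tau)\,d\tau\in\R^n$ is definable. By
construction, $A(x)$ acts on $(f(x),y_0)$ by sending it to $x$. Integrating in
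the same way over edge loops that form a basis of $H_1(Y;\Z)$, we get a
definable basis $\tau_1(b),\ldots,\tau_n(b)$ of the stabilizer lattice of the
slice over $b$.

The equation
$$
A(x)+te_1-A(\varphi^t(x))=\sum\nolimits_i m_i(t,x)\,\tau_i(f(x))
$$
therefore defines a vector $m(t,x)\in\Z^n$, and
$m(t+t',x)=m(t,x)+m(t',\varphi^t(x))$. The flow is analytic on the compact set
$[0,1]\times M$, so $m$ is definable on $[0,1]\times M'$. By (O1) it is
bounded there. Hence $|m(t,x)|\leq C'(1+t)$ for all $t\geq0$.

For $w\in\R^n$ and $s\in\R$, let $\Gamma_{w,s}$ be the set of
$(t,x,x')\in[0,s]\times M'\times M'$ with
$$
f(x)=f(x')\quad\text{and}\quad
A(x)+te_1-A(x')=\sum\nolimits_i w_i\,\tau_i(f(x)).
$$
This is a definable family. When $w\in\Z^n$, the equations imply
$x'=\varphi^t(x)$. So the part of $\CG_s$ over $M'$ is the union of the sets
$\Gamma_{w,s}$ with $w\in\Z^n$ and $|w|\leq C'(1+s)$.
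\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an-closed}]
Apply the proposition to $M=X$ and the Hamiltonian vector fields of the $f_i$.
Choose analytic functions $G_1,\ldots,G_N$ whose differentials span every
cotangent space. Let $\psi_\xi$ be the time-one map of $\sum\xi_iG_i$, with
$\xi$ in a small closed ball. Then $\psi_\xi^{-1}(x)$ is analytic in $(\xi,x)$
and is a submersion in $\xi$ for each $x$. Consequently
$$
Z=\{(\xi,x)\mid\varphi_H^k(x)=\psi_\xi^{-1}(x)\}
$$
is an $N$-dimensional manifold whose projection to $X$ is a submersion. The
part of $Z$ over $X\setminus M_0$ is null, and so is its image in the
$\xi$-ball. Combining this with Sard's theorem, we see that for almost every
$\xi$ the fixed points of $\psi_\xi\varphi_H^k$ are non-degenerate and lie in
$M_0$.

For such $\xi$, the fixed point set is the union of at most $Ck^n$ finite sets
$\{x\mid(k,x,\psi_\xi^{-1}(x))\in\Gamma\}$, where $\Gamma$ belongs to the
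family from the proposition. These sets form a definable family, with $k$,
$\xi$ and $\Gamma$ as parameters. By (O1) their cardinality is bounded
independently of the parameters. Since $\xi$ can be arbitrarily small, the
theorem follows.
\end{proof}

\section{Barcodes of Floer complexes}
\label{sec:prelim}

\subsection{Conventions and stability}
We set $\omega(X_H,\cdot)=-dH$. A Floer cylinder is a solution of
$\p_su+J(\p_tu-X_H)=0$, with energy $E(u)=\int|\p_su|^2\,ds\,dt$. Its input is
at $s=+\infty$ and its output at $s=-\infty$.

Let $\Lambda_0$ be the Novikov ring of series $\sum a_iq^{E_i}$, where
$a_i\in\F$ and $0\leq E_i\to\infty$. The \emph{valuation} of a matrix is the
least exponent occurring in its entries. For a non-degenerate $H$ and a
regular $J$, the Floer complex is the free $\Lambda_0$-module on the
one-periodic orbits, and a rigid cylinder contributes $\pm q^{E(u)}$ to the
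differential $\p$; see \cite{HS}. The complex is a direct sum of copies of
$\Lambda_0$ and of complexes
$\Lambda_0\stackrel{q^b}{\longrightarrow}\Lambda_0$. These summands are the
infinite bars and the bars of length $b$; see \cite{UZ}. We write
$\fb_\eps(H)$ for the number of bars longer than $\eps$, infinite ones
included, and $\dim\HF(H)$ for the number of infinite bars. For degenerate
$H$, these numbers are defined by small perturbations. Hofer stability,
\cite{UZ}, states that
\begin{equation}
\label{eq:stab}
\fb_{\eps+\delta}(H)\leq\fb_\eps(H')\quad\text{if}\quad
\int_0^1\osc(H_t-H'_t)\,dt<\delta .
\end{equation}
On the completion of a Liouville domain, Hamiltonians are linear at infinity
with slope outside the action spectrum, $J$ is of contact type at infinity,
and all perturbations are compactly supported.

\subsection{Truncated rank}
For a matrix $A$ over $\Lambda_0$, let $\rk_\eps A$ be the least rank of a
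matrix $A'$ such that $A-A'$ has valuation greater than $\eps$. This function
is subadditive. It does not increase when $A$ is multiplied by a matrix over
$\Lambda_0$, or replaced by a submatrix. It equals the number of exponents
$\leq\eps$ in the Smith normal form of $A$. In particular, $\rk_\eps A=N$ if
$A$ is an invertible $N\times N$ matrix and $A^{-1}$ has valuation at least
$-\eps$.

\begin{Lemma}
\label{lem:alg}
Consider a Floer complex with $N$ generators.
\begin{itemize}
\item[(i)] We have $\fb_\eps=N-\rk\p-\rk_\eps\p$ and $\dim\HF=N-2\rk\p$.
\item[(ii)] If $\pi_S$ is the coordinate projection onto a set $S$ of
generators, then
$$
|S|\leq\rk_\eps(\p\pi_S)+\rk_\eps(\pi_S\p)+2\fb_\eps .
$$
On an exact manifold, it is enough to count in $\fb_\eps$ the bars that begin
at or below the largest action in $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) is read off from the normal form. For (ii), define $K$ to be the
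reverse map $q^{\eps-b}$ on each summand with $b\leq\eps$, and zero on the
other summands. Let $\Pi$ be the projection onto those other summands. Then
$q^\eps I=\p K+K\p+q^\eps\Pi$ and $\rk\Pi\leq2\fb_\eps$. Multiply by $\pi_S$
on both sides and apply $\rk_\eps$. In the exact case the normal form comes
from a basis over $\F$ adapted to the action filtration. The elements of $S$
then have no components in bars that begin above their action.
\end{proof}

When both truncated ranks vanish, (ii) is the bound by energy-isolated orbits
from \cite{CGG}.

\subsection{Symplectic homology}
\label{sec:SH}
A Hamiltonian $H=\chi(r)$ on the completion of $W$ is \emph{semi-admissible}
of slope $a$ if it vanishes on $W$, $\chi''>0$ on an interval $(1,r_{\max})$,
and $\chi'=a$ for $r\geq r_{\max}$. We need two facts.
\begin{itemize}
\item[(S1)] For $T=\chi'(r)\in[0,a]$, set $\fa(T)=r\chi'(r)-\chi(r)$, so that
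$1\leq\fa'\leq r_{\max}$. There are isomorphisms
$\SH^T(W)\cong\HF^{\fa(T)}(H)$ compatible with the persistence maps;
\cite[Thm.\ 3.5]{CGGM}. Thus the bars of $W$ beginning below $a$ correspond to
the bars of $H$, those passing through $a$ becoming infinite. Hence
$$
\fb_{r_{\max}\eps}(H)-\dim\HF(H)\leq\fb_\eps(W,a)\leq\fb_\eps(H).
$$
\item[(S2)] If the functions defining two smooth toric domains satisfy
$F\leq F'\leq(1+\tau)F$, then their symplectic homology persistence modules
are interleaved by the rescaling $s\mapsto(1+\tau)s$; see \cite{PRSZ} and
\cite[Sec.\ 4.2.3]{BG}. In the range $[0,2s]$, their barcodes are therefore at
bottleneck distance $O(\tau s)$.
\end{itemize}

\section{Floer cylinders of bounded energy}
\label{sec:local}

\subsection{Setting}
Here $X$ is either a closed, weakly monotone toric manifold or $\C^n$. In the
second case, \eqref{eq:P} holds with $P=\R^n_{\geq0}$ and $\ell_j=x_j$. We
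consider Hamiltonians $H=g\circ\mu$ and often write $g$ for $H$. On $\C^n$, we
require $H$ to be linear at infinity with respect to some smooth toric domain,
with slope outside the action spectrum.

Over the interior of $P$ we have $\omega=dx\wedge d\theta$ and
$X_H=\langle\nabla g,\p_\theta\rangle$. The torus $L_x=\mu^{-1}(x)$ consists
of one-periodic orbits exactly when $p=\nabla g(x)\in\Z^n$. We then call it
\emph{fixed}. It is Morse--Bott when $D^2g(x)$ is invertible.

Fix a $\T^n$-invariant compatible almost complex structure $J$. On $\C^n$, we
take $J$ to be standard on a ball containing the compact sets chosen below,
and of contact type at infinity. By the maximum principle, cylinders then stay
in a compact set. Let $a_0\in(0,\infty]$ be the least area of a non-constant
$J$-holomorphic sphere.

The divisors $D_j=\{\ell_j\circ\mu=0\}$ are components of fixed point sets of
circle subgroups. So they are $J$-holomorphic, and $X_H$ is tangent to them.
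Positivity of intersections (see \cite{CM}), applied to the graph, shows that
a Floer cylinder not contained in $D_j$ meets $D_j$ only with positive
multiplicities. For a cylinder $u$ with ends off the divisors, we call the
vector $m$ of intersection numbers $m_j=u\cdot D_j$ the \emph{class} of $u$.

Suppose that $u$ is asymptotic to fixed tori $L_{x_\pm}$, and let
$p_\pm=\nabla g(x_\pm)$. A meridian of $D_j$ has homology class $v_j$, and
$\langle v_j,x\rangle=-c_j$ on $D_j$. Stokes' formula for $d\theta$ and for
$\langle x,d\theta\rangle$ gives
\begin{equation}
\label{eq:class}
p_+-p_-=\sum m_jv_j,\qquad
E(u)=\Big[\langle p,x\rangle-g(x)\Big]_{(p_-,x_-)}^{(p_+,x_+)}+\sum m_jc_j .
\end{equation}
Likewise, for a sphere $\sum m_jv_j=0$, and its area is
$\sum m_jc_j=\sum m_j\ell_j(x)$ for any $x$.

Let $P_j$ be the open convex set where $0<\ell_j<\ell_i$ for all $i\neq j$.
The union of these sets has full measure in $P$. If $z\in P_j$ is close enough
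to an interior point of the $j$th facet, then $L_z$ can be displaced with
Hofer norm arbitrarily close to $\ell(z)$. Indeed, near the fiber over that
point $X$ is a product $D^2\times\T^{n-1}\times U$, and $\ell_j=\pi|w|^2$ for
$w\in D^2$. If $D^2$ has area greater than $3\ell(z)$, we can displace the
disc of area $\ell(z)$ inside it with norm close to $\ell(z)$. It remains to
multiply the Hamiltonian by a cut-off function on $U$. Fix such a point $z_j$
for each $j$.

Now fix a compact set $K\subset\bigcup P_j$ such that each $K\cap P_j$ is
convex and contains $z_j$ in its interior. Every compact subset of
$\bigcup P_j$ lies in such a set. Let $\gamma>0$ be the minimum of $a_0$,
$\ell_j(y)$ and $\ell_i(y)-\ell_j(y)$ over all $j$, $y\in K\cap P_j$ and
$i\neq j$. Set $E_0=\max_K\ell+\gamma$ and fix $0<\eta\leq\gamma/10$. Choose
$\rho_0>0$ so that $\rho_0|v_i|<\eta/2$ for all $i$, and so that the closed
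$2\rho_0$-neighborhood of $K\cap P_j$ lies in $P_j$ for all $j$.

\subsection{Localization}
Let $L_y$ be a fixed torus with $y\in K\cap P_j$, and set $p=\nabla g(y)$.
Suppose that, for some $\rho\leq\rho_0$ and some invertible symmetric matrix
$Q$,
\begin{equation}
\label{eq:twist}
\|Q^{-1}D^2g-I\|\leq1/4\quad\text{on the ball } B=B(y,\rho).
\end{equation}
Then $\Psi=Q^{-1}(\nabla g-p)$ is injective on $B$, satisfies
$|\Psi(x)|\geq\frac34|x-y|$, and has image containing $B(0,3\rho/4)$. For a
smooth function $\phi$ supported in $B(0,2/3)$, set $\Phi=\phi(\Psi/\rho)$.
This function has compact support in $B$. We extend it by zero and view it as
a function on $X$.

\begin{Lemma}
\label{lem:loc}
Let $u$ be a Floer cylinder for $(H,J)$. Let $\Phi_\pm$ be the values of
$\Phi$ on one-periodic orbits that are limits of $u(s,\cdot)$ along sequences
$s\to\pm\infty$. Then
$$
|\Phi_+-\Phi_-|\leq C\,\|\phi\|_{C^2}\,\|Q^{-1}\|\,\rho^{-2}E(u),
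$$
where $C$ depends only on $J$ over the $\rho_0$-neighborhood of $K$.
\end{Lemma}

\begin{proof}
Consider the one-form
$\vartheta=\rho^{-1}\langle Q^{-1}(\nabla\phi)(\Psi/\rho),d\theta\rangle$,
extended by zero to $X$. Since $\mathcal L_{X_H}d\theta=D^2g\,dx$ and $Q$ is
symmetric,
$$
\mathcal L_{X_H}\vartheta
=\rho^{-1}\langle(\nabla\phi)(\Psi/\rho),d\Psi\rangle=d\Phi .
$$
Hence $\iota_{X_H}d\vartheta=d\big(\Phi-\vartheta(X_H)\big)$. It follows that
the function
$$
\CB(s)=\int_{S^1}\big(\vartheta(\p_tu-X_H)+\Phi(u)\big)\,dt
$$
has derivative
$$
\CB'(s)=\int_{S^1}d\vartheta(\p_su,\p_tu-X_H)\,dt
=\int_{S^1}d\vartheta(\p_su,J\p_su)\,dt .
$$
Along the given sequences $\CB(s)\to\Phi_\pm$. So
$|\Phi_+-\Phi_-|\leq\|d\vartheta\|E(u)$. Finally, $\|D\Psi\|\leq5/4$ gives
$\|d\vartheta\|\leq C\|\phi\|_{C^2}\|Q^{-1}\|\rho^{-2}$.
\end{proof}

The proof uses only the action-angle coordinates over $B$. It is therefore
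valid in any symplectic manifold, whatever $H$ does elsewhere.

Fix $\phi_0$ supported in $B(0,1/2)$ with $\phi_0(0)=1$. Choose $c>0$ so that
$C\|\phi_0\|_{C^2}\,cE_0<1$ and $c\rho_0|v_i|\leq1/8$ for all $i$. We call the
pair $(g,y)$ \emph{twisted} if, for some $\rho$ and $Q$, we have
\eqref{eq:twist} and
$$
\|Q^{-1}\|\leq c\rho^2 .
$$
In that case there are unique points $y^\pm\in B$ with
$\nabla g(y^\pm)=p\pm v_j$, and $|y^\pm-y|\leq\rho/6$.

\subsection{The leading part of the differential}
By a \emph{perturbation} we mean a regular pair $(\tilde H,\tilde J)$ that is
$C^\infty$-close to $(H,J)$, and for which each Morse--Bott torus $L_x$ under
consideration splits into a set $S(x)$ of exactly $2^n$ orbits. Continuation
maps between perturbations are defined using homotopies that stay close to
$(H,J)$ and are constant for $s\notin[0,1]$.

A cylinder is \emph{local} if it stays in a small isolating neighborhood of
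the family of orbits filling one such torus. For small perturbations, this is
equivalent to having both ends in one set $S(x)$ and class zero, because the
energy is then close to zero. Local cylinders define the local Floer complex
and the local continuation maps.

The local Floer homology is the homology of the torus with coefficients in the
orientation local system; see \cite{Po,BPS,BO}. The group $\T^n$ acts freely
and transitively on the family of orbits and preserves $H$ near them. So the
local system is equivariant, hence trivial, and the local homology has
dimension $2^n$. Consequently, \emph{the local differential vanishes and the
local continuation maps are invertible}.

\begin{Lemma}
\label{lem:dich}
Let $(g,y)$ be twisted, with $y\in P_j$. For all sufficiently small
perturbations, consider a Floer or continuation cylinder with one end in
$S(y)$ and energy at most $\ell(y)+\gamma/2$. Then either it is local, or it
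has class $e_j$ and runs from $S(y)$ to $S(y^-)$ or from $S(y^+)$ to $S(y)$.
In the second case its energy is within $\eta$ of $\ell(y)$.
\end{Lemma}

\begin{proof}
Take a sequence of such cylinders with perturbations tending to zero. Apply
Gromov--Floer compactness, starting from the end near $L_y$; see
\cite{HS,BO}. This produces a chain of Floer cylinders for $(H,J)$, with trees
of spheres attached, of total energy less than $E_0$. Apply Lemma
\ref{lem:loc} with $\phi_0$ to the successive cylinders of the chain. We get
$\Phi>0$ on every limit orbit. So each limit orbit lies on a fixed torus over
$B$ with $|\Psi|<\rho/2$. All these tori are Morse--Bott. Hence the
compactness argument never meets a degenerate orbit, and the usual conclusion
holds: the chain is finite, consecutive cylinders are joined along the same
torus, and class and energy are additive in the limit.

No cylinder of the chain lies in a divisor, so their total class $m$ has
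non-negative entries. The function $\langle\nabla g(x),x\rangle-g(x)$, regarded
as a function of $\nabla g(x)$, has gradient $x$. The image $\nabla g(B)$
contains the segment joining the values of $\nabla g$ at the two ends of the
chain. By \eqref{eq:class} and the mean value theorem, the cylinders have
total energy
$$
\sum m_i\ell_i(z)\quad\text{for some } z\in B,
$$
and $|\ell_i(z)-\ell_i(y)|<\eta/2$. Unless $m=0$ or $m=e_j$, this energy is at
least $\ell(y)+\gamma-\eta$, which exceeds $\ell(y)+\gamma/2$.

It remains to exclude bubbles. If $m=e_j$, a bubble raises the energy to at
least $\ell(y)-\eta/2+a_0$, which is again too large. If $m=0$, the cylinders
miss all the divisors. The first non-constant sphere in a tree then lies in no
divisor, so its class $m'$ is non-negative and non-zero. From
$\sum m'_iv_i=0$ we get $\sum m'_i\geq2$. The area of the sphere is thus at
least $2\ell(y)\geq\ell(y)+\gamma$, which is too large as well.

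So far along the sequence the cylinders have class $0$ or $e_j$. Their other
end is identified by \eqref{eq:class} and the injectivity of $\nabla g$ on
$B$, and their energy by the formula above.
\end{proof}

Let $D^-(y)$ be the $2^n\times2^n$ matrix over $\F$ counting rigid Floer
cylinders of class $e_j$ from $S(y)$ to $S(y^-)$. Define $D^+(y)$ in the same
way, using cylinders from $S(y^+)$ to $S(y)$. Lemma \ref{lem:dich} has the
following consequence.
\begin{itemize}
\item[$(*)$] Up to terms of valuation greater than $\ell(y)+\gamma/2$, the
columns of $\p$ indexed by $S(y)$ consist of the single block $q^eD^-(y)$, and
the rows indexed by $S(y)$ consist of the single block $q^{e'}D^+(y)$. Here
$e$ and $e'$ are within $\eta/2$ of $\ell(y)$, and the rows and columns of the
blocks are rescaled by powers of $q$ whose exponents tend to zero with the
perturbation.
\end{itemize}

\begin{Lemma}
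\label{lem:const}
The ranks of $D^\pm(y)$ are the same for all sufficiently small perturbations.
They are constant along any path of twisted pairs $(g_\tau,y_\tau)$ that is
continuous in the $C^\infty$-topology and, on $\C^n$, constant outside a
compact set.
\end{Lemma}

\begin{proof}
Let $\sigma$ be the continuation map between two small perturbations, with
differentials $\p$ and $\p'$. The identity $\p'\sigma=\sigma\p$ holds in each
class separately. Take its part of class $e_j$ from $S(y)$ to $S(y^-)$. The
pairs of cylinders involved have total energy within $\eta$ of $\ell(y)$. By
Lemma \ref{lem:dich}, the first cylinder in a pair is local or has class
$e_j$. The second then has class $e_j$ or is local, respectively. The local
differentials vanish, so we obtain
$$
D^-(y)'\,\sigma_y=\sigma_{y^-}\,D^-(y),
$$
where $\sigma_y$ and $\sigma_{y^-}$ are the invertible local continuation
maps. The argument for $D^+$ is the same, with the lemma applied to the second
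cylinder.

Finally, when $\tau'$ is close to $\tau$, a small perturbation of $g_{\tau'}$
is also a small perturbation of $g_\tau$. Hence the ranks are locally constant
in $\tau$.
\end{proof}

\begin{Proposition}
\label{prop:exact}
For every twisted pair, $\rk D^-(y)+\rk D^+(y)\geq2^n$.
\end{Proposition}

\begin{proof}
Let $y\in P_j$, and let $d^\pm$ be the two ranks. The idea is to move many
copies of the torus into a displaceable region.

Set $b=\ell(z_j)$ and $\eps=b+\gamma/4$. Choose a compactly supported
Hamiltonian diffeomorphism $\psi$ of Hofer norm less than $b+\eta$ that
displaces $L_{z_j}$. It also displaces $\mathcal N=\mu^{-1}(B_1)$, for a small
closed ball $B_1\subset K$ about $z_j$ of radius at most $\rho_0$.

Let $g_\infty=0$ if $X$ is closed. On $\C^n$, let $g_\infty$ be $g$ times a
cut-off function that vanishes on the $2\rho_0$-neighborhood of $K$ and equals
one outside a compact set. After perturbing $\psi$, we may assume that
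$\varphi_{g_\infty}\psi$ is non-degenerate. Let $C_1$ be the number of its
fixed points. This map displaces $\mathcal N$, since $\varphi_{g_\infty}$
preserves $\mathcal N$. Hence, for any $g'$ supported in $B_1$, the map
$\varphi_{g_\infty+g'}\psi=\varphi_{g'}\varphi_{g_\infty}\psi$ has the same
fixed points as $\varphi_{g_\infty}\psi$ and agrees with it near them. By
\eqref{eq:stab},
\begin{equation}
\label{eq:displ}
\fb_\eps\leq C_1\quad\text{for every small perturbation of } g_\infty+g'.
\end{equation}

Let $\zeta$ be a function equal to one on $B(0,1)$ and supported in $B(0,2)$.
With $p=\nabla g(y)$, set
$$
g_{z,Q,\rho}(x)=\zeta\Big(\frac{x-z}{\rho}\Big)
\Big(\langle p,x-z\rangle+\tfrac12\langle Q(x-z),x-z\rangle\Big).
$$
Given $R\in\N$, choose distinct points $w_1,\ldots,w_R$ in the interior of
$B_1$. Choose $t\geq1$ so large that the balls $B(w_i,2\rho/t)$ are disjoint
and lie in $B_1$. Set $g'=\sum_ig_{w_i,t^2Q,\rho/t}$. For each $i$, we join
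$(g,y)$ to $(g_\infty+g',w_i)$ through twisted pairs in four steps.
\begin{itemize}
\item Interpolate linearly from $g$ to $g_\infty+g_{y,Q,\rho}$. Condition
\eqref{eq:twist} is convex in $g$, and $\nabla g(y)=p$ throughout.
\item Replace $(Q,\rho)$ by $(\tau^2Q,\rho/\tau)$ for $1\leq\tau\leq t$. This
preserves $\|Q^{-1}\|\rho^{-2}$.
\item Move the center from $y$ to $w_i$ inside the convex set $K\cap P_j$.
\item Turn on the other summands of $g'$ linearly.
\end{itemize}
By Lemma \ref{lem:const}, the ranks at each $w_i$ are $d^\pm$.

Let $S=\bigcup_iS(w_i)$. Since $\eps<\ell(w_i)+\gamma/2$, property $(*)$ gives
$\rk_\eps(\p\pi_S)\leq Rd^-$ and $\rk_\eps(\pi_S\p)\leq Rd^+$. By Lemma
\ref{lem:alg}(ii) and \eqref{eq:displ},
$$
2^nR\leq R(d^-+d^+)+2C_1 .
$$
The constant $C_1$ does not depend on $R$. Letting $R\to\infty$ finishes the
proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:domain}, \ref{thm:closed} and
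\ref{thm:an-Reeb}}
\label{sec:proofs}

\subsection{Counting bars}
If $X$ is closed, let $h$ be any smooth function on $P$. If $X=\C^n$, let
$h=\chi\circ F$, where $F$ defines a smooth toric domain and $\chi$ is a
semi-admissible profile of slope one. In both cases the measure
$\nu=|\det D^2h|\,dx$ is finite. Indeed, on $\C^n$ the radial direction lies
in the kernel of $D^2h$ outside a compact set.

\begin{Proposition}
\label{prop:count}
Let $0<\delta<1$ and $\beta>0$. For all large real $k$ one can choose
$\lambda=\lambda(k)\in[0,\delta]^n$ so that $g_k=kh+\langle\lambda,x\rangle$
has the following properties. On $\C^n$, it has no one-periodic orbits outside
a compact set. For large $k$, we have $\dim\HF(g_k)\leq2^{n+1}\beta k^n$.
Finally, for every $\eps>0$,
$$
\limsup_{k\to\infty}
\big|k^{-n}\fb_\eps(g_k)-2^{n-1}\nu(\ell>\eps)\big|\leq2^{n+1}\beta .
$$
\end{Proposition}

\begin{proof}
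\emph{Step 1: the choice of $\lambda$.}
Let $\Delta$ be an open face of $P$ of dimension $d$. Near $\Delta$, use
integral affine coordinates $(x',x'')$, where $x''$ consists of the functions
$\ell_j$ vanishing on $\Delta$. The fiber over $x\in\Delta$ is a $d$-torus. It
is fixed exactly when $\p g_k/\p x'\in\Z^d$. It is then Morse--Bott if
$D^2(g_k|_\Delta)$ is invertible and no component of $\p g_k/\p x''$ is an
integer.

Write $\lambda=(\lambda',\lambda'')$ accordingly. By Sard's theorem, for
almost every $\lambda'$ all fixed tori over $\Delta$ satisfy the first
condition. Their positions do not depend on $\lambda''$, so the second
condition holds for almost every $\lambda''$. Thus, for almost every
$\lambda$, all fixed tori are Morse--Bott. On $\C^n$ this means that there are
none where $h$ is linear in $F$, since the Hessians are degenerate there. In
particular, the fixed tori are finite in number.

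For a Borel set $Z\subset\Delta$, the number of fixed tori over $Z$ is a
$\Z^n$-periodic function of $\lambda$. By the area formula, its mean over
$[0,1]^n$ is
$$
k^d\int_Z|\det D^2(h|_\Delta)|\,dx' .
$$
Its mean over $[0,\delta]^n$ is at most $\delta^{-n}$ times this.

Let $U=\{\det D^2h\neq0\}\cap\bigcup P_j$. Choose a finite union $K_0\subset U$
of closed cubes such that $\nu(P\setminus K_0)<\beta\delta^n$ and $\nabla h$
is injective near each cube. Sum the means over $P\setminus K_0$, the proper
faces contributing $O(k^{n-1})$. We find, for large $k$, a value of $\lambda$
for which all fixed tori are Morse--Bott and at most $2\beta k^n$ of them lie
outside $K_0$.

Let $N(Z)$ be the number of fixed tori over a set $Z\subset K_0$. Counting
lattice points gives, for Jordan measurable $Z$,
\begin{equation}
\label{eq:lattice}
N(Z)=k^n\nu(Z)+o(k^n),
\end{equation}
uniformly in $\lambda$. Take a small perturbation that splits each fixed
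$d$-torus into $2^d$ orbits. The Floer complex then has $2^nN(K_0)+N'$
generators, where $N'\leq2^{n+1}\beta k^n$.

\emph{Step 2: the lower bound.}
Let $K_1\subset U$ be a compact neighborhood of $K_0$. Choose $K\supset K_1$
and $\eta$ as in Section \ref{sec:local}. By uniform continuity, there is
$\rho\leq\rho_0$ such that \eqref{eq:twist} holds for $g_k$, with
$Q=kD^2h(y)$, at every fixed torus over $K_1$. Since $\|Q^{-1}\|=O(1/k)$, all
these pairs $(g_k,y)$ are twisted when $k$ is large.

Let $S$ be the union of the sets $S(y)$ with $y\in K_0$ and
$\ell(y)>\eps+\eta$. By $(*)$, both truncated ranks in Lemma
\ref{lem:alg}(ii) vanish. So, for the perturbed complex,
\begin{equation}
\label{eq:lower}
\fb_\eps\geq2^{n-1}N\big(K_0\cap\{\ell>\eps+\eta\}\big).
\end{equation}

\emph{Step 3: the upper bound.}
Given $E>0$, let $Y$ be the set of points of $K_0$ with fixed fiber and with
$\ell<E-2\eta$. Let $Y'=Y\cup\{y^+\mid y\in Y\}$. For large $k$ we have
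$Y'\subset K_1$, and $\ell<E-\eta$ on $Y'$. The maps $y\mapsto y^\pm$ are
injective, because $\nabla g_k$ is injective on the balls $B(y,\rho)$. Also
$D^+(y)=D^-(y^+)$. By Proposition \ref{prop:exact},
$$
2\sum_{y\in Y'}\rk D^-(y)\geq
\sum_{y\in Y}\big(\rk D^-(y)+\rk D^+(y)\big)\geq2^n|Y| .
$$

For each $y\in Y'$, choose an invertible submatrix of $D^-(y)$ of maximal
size. All the chosen rows and columns together determine a square submatrix
$A$ of $\p$, of size at least $2^{n-1}|Y|$. By $(*)$, we have $A=A_0+A_1$,
where $A_0$ is block diagonal and invertible. The $y$th block of $A_0^{-1}$
has valuation greater than $-\ell(y)-\eta$. The $y$th group of columns of
$A_1$ has valuation greater than $\ell(y)+\gamma/2$. Hence $A_1A_0^{-1}$ has
positive valuation. It follows that $A$ is invertible, and that
$A^{-1}=A_0^{-1}(I+A_1A_0^{-1})^{-1}$ has valuation at least $-E$. Therefore
$$
\rk_E\p\geq2^{n-1}N\big(K_0\cap\{\ell<E-2\eta\}\big).
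$$
Taking $E$ large gives $\rk\p\geq2^{n-1}N(K_0)$. Taking $E=\eps$ and using
Lemma \ref{lem:alg}(i), we obtain
\begin{equation}
\label{eq:upper}
\dim\HF\leq N',\qquad
\fb_\eps\leq2^{n-1}N\big(K_0\cap\{\ell\geq\eps-2\eta\}\big)+N'.
\end{equation}

By \eqref{eq:stab}, passing from the perturbation back to $g_k$ changes $\eps$
by an arbitrarily small amount. Insert \eqref{eq:lattice} into
\eqref{eq:lower} and \eqref{eq:upper}, and let $k\to\infty$ and then
$\eta\to0$. The choice of $\lambda$ did not depend on $\eta$ or $\eps$, and
$\nu(\ell=\eps)=0$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}
The oscillation of $g_k-kh$ is less than $C\delta$, where $C$ depends only on
$P$. By \eqref{eq:stab}, when $C\delta<\eps$,
$$
\fb_{\eps+C\delta}(g_k)\leq\fb_\eps(\varphi_H^k)\leq\fb_{\eps-C\delta}(g_k).
$$
Apply Proposition \ref{prop:count}, and let $\beta\to0$ and then $\delta\to0$.
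The function $\eps\mapsto\nu(\ell>\eps)$ is continuous, so the theorem
follows. \qed

\subsection{Proof of Theorem \ref{thm:domain}}
Set $V(\eps)=\nu_\Omega(\ell>\eps)$. This function is continuous. Indeed, the
points where $\p\Omega$ meets the hyperplane $x_i=\eps$ transversely form a
null set. At the remaining points of the intersection the Gauss map equals
$\pm e_i$, so they carry no $\nu_\Omega$-measure, by the area formula.

Fix $0<\sigma<1$, and take $h=\chi\circ F$ with $r_{\max}=1+\sigma$. For
$x\in\p\Omega$ we have $\nabla h(rx)=\chi'(r)\nabla F(x)$, and $\chi'$ maps
$(1,1+\sigma)$ diffeomorphically onto $(0,1)$. So $\nu$ is carried by the
shell $1\leq F\leq1+\sigma$, and its radial projection to $\p\Omega$ is
$\nu_\Omega$. Hence
\begin{equation}
\label{eq:V}
V(\eps)\leq\nu(\ell>\eps)\leq V\big(\eps/(1+\sigma)\big).
\end{equation}

Let $g_k$ and $\lambda$ be given by Proposition \ref{prop:count}. The function
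$F_\lambda=F+\langle\lambda,x\rangle/k$ defines a smooth toric domain
$W_\lambda$, and $\hat g_k=k\,\chi\circ F_\lambda$ is semi-admissible for
$W_\lambda$ with slope $k$. The functions $g_k$ and $\hat g_k$ agree where
$F\geq1+\sigma$. In particular, $k$ is not in the action spectrum of
$W_\lambda$, and $\dim\HF(g_k)=\dim\HF(\hat g_k)$. Elsewhere,
$0\leq g_k-\hat g_k\leq\langle\lambda,x\rangle=O(\delta)$. Moreover,
$F\leq F_\lambda\leq(1+O(\delta/k))F$.

We now compare $g_k$ with $\hat g_k$ by \eqref{eq:stab}, $\hat g_k$ with
$W_\lambda$ by (S1), and $W_\lambda$ with $W_\Omega$ by (S2). For small
$\delta$ and a constant $C$ depending only on $\Omega$, this gives
$$
\fb_\eps(W_\Omega,k+1)\geq\fb_{(1+\sigma)\eps+C\delta}(g_k)-\dim\HF(g_k),
\qquad
\fb_\eps(W_\Omega,k-1)\leq\fb_{\eps-C\delta}(g_k).
$$
Divide by $k^n$ and let $k\to\infty$, then $\beta\to0$, $\delta\to0$ and
$\sigma\to0$. By Proposition \ref{prop:count}, \eqref{eq:V} and the continuity
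of $V$, the limit in the theorem exists and equals $2^{n-1}V(\eps)$. \qed

\subsection{Proof of Theorem \ref{thm:an-Reeb}}
(i) The Reeb vector field and $Y_1,\ldots,Y_{n-1}$ commute and preserve
$f=(f_1,\ldots,f_{n-1})$. They are independent wherever $df$ is onto. So
Proposition \ref{prop:graph} applies to the Reeb flow $\varphi^t$.

Choose analytic functions $G_i$ on $M\times(0,\infty)$ whose differentials
span the cotangent spaces. Cut them off outside a neighborhood of
$M\times[1,2]$, and define $\psi_\xi$ as in Section \ref{sec:analytic}. For
$\xi$ in a small ball and $z\in M\times[1,2]$, the map $\psi_\xi^{-1}(z)$ is
analytic in $(\xi,z)$ and is a submersion in $\xi$.

Let $T_0\in(0,1)$ be a lower bound for the Reeb periods. There are
$\dim H_*(W;\F)$ bars beginning at zero, and all other bars begin at or above
$T_0$. Given $s\geq1$, choose a semi-admissible $H=\chi(r)$ with $r_{\max}=2$
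and slope greater than $s+1$. We require $\chi'$ to be an affine function on
the interval $I=\{r\mid T_0/2\leq\chi'(r)\leq s+1\}$.

As in the proof of Theorem \ref{thm:an-closed}, for almost every $\xi$ the
fixed points of $\psi_\xi\varphi_H$ in $M\times I$ are non-degenerate and lie
in $M_0\times I$. They form the union of at most $C(s+1)^n$ finite sets
$$
\big\{(x,r)\in M\times I\ \big|\ \psi_\xi^{-1}(x,r)=(x',r)
\text{ for some } x' \text{ with } (\chi'(r),x,x')\in\Gamma\big\}.
$$
These sets belong to one definable family. Its parameters are $\xi$, $\Gamma$,
the end-points of $I$, and the two coefficients of $\chi'|_I$. By (O1), there
are at most $C'(s+1)^n$ such fixed points, with $C'$ independent of $s$, $H$
and $\xi$. A much smaller further perturbation makes the map non-degenerate
everywhere without increasing this number.

Now fix $\eps>0$ and take $\xi$ small. By (S1) and stability, the bars longer
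than $\eps$ that begin in $[T_0,s)$ give distinct generators of the perturbed
complex, with action close to the interval $[\fa(T_0),\fa(s)]$. Such
generators are close to orbits of $H$ with nearly the same action, and so lie
in $M\times I$. Therefore $\fb_\eps(W,s)\leq C'(s+1)^n+\dim H_*(W;\F)$.

\smallskip
(ii) Applying the Liouville flow and shrinking the action-angle chart, we may
assume that the chart lies in a thin shell about $r=3/2$. Choose a
semi-admissible profile $\chi$ of slope one, with $r_{\max}=2$, that equals
$r^2/6$ plus a constant on this shell. Then $\chi'\leq2/3$ there. Fix $J$, and
let $H=k\chi(r)$ with $k$ large and outside the action spectrum.

Over a fixed small ball in the chart, $H$ has at least $c_1k^n$ fixed tori
$L_y$, with $c_1>0$ independent of $k$. They all satisfy \eqref{eq:twist} with
the same $\rho$ and with $Q=D^2H(y)$. Moreover, $\|Q^{-1}\|=O(1/k)$ and
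$\|Q\|\,\|Q^{-1}\|=O(1)$.

Let $u$ be a Floer cylinder with one end on $L_y$ and $E(u)\leq1$. By Lemma
\ref{lem:loc} with $\phi_0$, for large $k$ its other end lies on a fixed torus
$L_{y'}$ with $|\Psi(y')|<\rho/2$. Apply the lemma again, with functions
$\phi$ that equal the coordinate functions on $B(0,1/2)$. This gives
$|\Psi(y')|\leq C_2\|Q^{-1}\|E(u)$, and hence
$$
|\nabla H(y')-\nabla H(y)|\leq C_3E(u),
$$
with constants independent of $k$. The left-hand side is the length of an
integer vector. Fix $0<\eps_0<\min\{1,1/C_3\}$. If $E(u)\leq\eps_0$, then
$y'=y$, and so $E(u)=0$ by exactness.

Let $S$ be the union of the sets $S(y)$. By compactness, for small
perturbations every cylinder of energy at most $\eps_0$ with an end in $S$ is
local. The local differentials vanish. By Lemma \ref{lem:alg}(ii), there are
at least $|S|/2\geq2^{n-1}c_1k^n$ bars longer than $\eps_0$ that begin below
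$\fa(2k/3)+1$. By (S1) and stability, they correspond to bars of $W$ that
begin below $k$ and are longer than $\eps_0/3$. The action spectrum is nowhere
dense and $\fb_\eps(W,s)$ is monotone in $s$ and $\eps$, so (ii) follows. \qed

\end{document}
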